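\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TT}{\mathcal{T}\!r}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\begin{center}
{\Large\bf Chiral Anomaly on Fuzzy 2-Sphere\\[2mm] to All Orders in the Gauge Field}\\[8mm]
Claude. Autonomous unpublished manuscript\\[12mm]
{\bf Abstract}
\end{center}

We evaluate the chiral Ward--Takahashi identities on the fuzzy 2-sphere without expanding in the gauge field, for the Dirac operator that Aoki, Iso and Nagao treated at first order. The background may be nonabelian and topologically nontrivial, and may contain a scalar field. We prove that the anomaly of the covariant current is twice the topological charge density, and that the anomaly of the invariant current is twice the average of this density over the sphere. Both statements hold at finite matrix size $N$, up to an error with an explicit gauge-invariant bound. In the presence of an infrared gap the error is $O(\log N/N)$ in the commutative limit, where this rate is optimal, and $O(\log N/\sqrt N)$ in the flat noncommutative limit. By integrating the anomaly we prove that, after a local subtraction, the fermion determinant converges to the Schwinger and Polyakov--Wiegmann determinants. We also sum the known first-order series in closed form and show that their conjectured all-order completions are incorrect.

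\newpage
\section{Introduction}

Gauge theories on the fuzzy 2-sphere are finite matrix models. They arise as backgrounds of matrix models of superstrings, and they regularize two-dimensional field theories while keeping rotational and gauge symmetry. It is therefore of interest to know how, and how accurately, they reproduce the chiral anomaly.

On a noncommutative space a fermion in the fundamental representation has two chiral currents, one gauge covariant and one gauge invariant. In flat space the first has the usual anomaly with star products \cite{AS1,GM,MS}. The second receives only nonplanar contributions \cite{AS2}. Perturbative calculations indicate that its anomaly is concentrated at zero momentum \cite{ALT}, and that in a finite volume it is the average of the usual anomaly over the noncommutative directions \cite{AAS}.

Aoki, Iso and Nagao \cite{AIN} studied both currents on the fuzzy 2-sphere, using the Dirac operator of refs.~\cite{GKP}. They obtained the two Ward--Takahashi (WT) identities at first order in a $U(1)$ gauge field, each as an infinite series of double traces. For the higher orders they proposed completions suggested by gauge covariance.

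The closest later work is by Ydri \cite{Ydri}. He considered the covariant current in a $U(1)$ background without scalar field or monopoles, and wrote the anomaly exactly as the expectation value of a Pauli term. He then split the propagator into a multiple of a chirality operator and a remainder, and argued that the remainder does not contribute in the commutative limit. We use both ideas. We know of no estimate of such a remainder at finite matrix size, and of no treatment of the invariant current of this model beyond first order.

Exact anomalies are known for other fermion actions. The Ginsparg--Wilson (GW) operators of refs.~\cite{BGY,AIN2,BI} depend nonpolynomially on the gauge field and have an exact index. An abelian model formulated with prepotentials has an exactly calculable anomaly and determinant \cite{GP}. The operator of ref.~\cite{AIN} is instead linear in the matrices, as in Yang--Mills matrix models, and it breaks chiral symmetry explicitly, like the Wilson fermion \cite{KS}. Its anomaly depends on the full propagator. On the lattice, rigorous continuum limits of the anomaly were obtained in refs.~\cite{HW,Adams}.

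In this paper we evaluate both WT identities of ref.~\cite{AIN} nonperturbatively. Let $\lambda$ be the transformation parameter, $N$ the size of the fuzzy sphere, and $q$ the topological charge density, which is the cubic matrix polynomial (\ref{q}). We prove that
\begin{equation}
\text{anomaly}=
\begin{cases}
2\,\Tr(\lambda q)+\text{error} & \text{(covariant current)},\\[1mm]
2\,\dfrac{\Tr\lambda}{N}\,\Tr\, q+\text{error} & \text{(invariant current)}.
\end{cases}
\end{equation}
The precise statements are eqs.~(\ref{invfinal}) and (\ref{covfinal}). The error is bounded in terms of the field strength, the scalar field, the mass and the infrared gap. We assume neither that the gauge potential is small nor that it is smooth. One inequality thus covers every gauge group $U(n)$, the monopole sectors, the commutative limit and the flat limit.

The proof rests on two exact identities for the propagator and on a diamagnetic inequality for the fuzzy sphere, eq.~(\ref{dia}), which holds for arbitrary hermitian matrices. The same estimates give the commutative limit of the fermion determinant, eq.~(\ref{PW}). We also find that the apparently nonlocal first-order series for the invariant current is exactly a local normal-ordering term. A solvable background shows that our rate of convergence in the commutative limit is optimal, and it rules out the completions proposed in ref.~\cite{AIN}.

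Section 2 defines the model, and section 3 describes the two limits. In section 4 we estimate the propagator. Section 5 contains the WT identities and their consequences, and section 6 discusses the results. The diamagnetic inequality and several calculations are given in the appendix.

\section{Dirac Operator on Fuzzy 2-Sphere}

\subsection{Matrix Formulation}

Let $L_i$ be the spin $L$ generators of $SU(2)$, and put
\begin{equation}
N=2L+1\ge2,\qquad \kappa=N/2,\qquad c_L=L(L+1).
\end{equation}
A background is a triple of hermitian $M\times M$ matrices $X_i$, and each of the two spinor components of $\psi$ is an $M\times N$ matrix. A unitary matrix of size $M$ acts as a gauge transformation, by left multiplication on $\psi$ and by conjugation on $X_i$. The case of ref.~\cite{AIN} is $M=N$ and $X_i=L_i+a_i$, where we have absorbed the radius into $a_i$. The gauge group $U(n)$ corresponds to $M=nN$, and other values of $M$ describe monopoles \cite{GKP,KNP,St}.

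The action is
\begin{equation}
S=\frac{\alpha}{2g^2}\Tr\,\bar\psi(D+im)\psi,\qquad
D=\sigma_i\nabla_i+1,\qquad \nabla_i=X_i-L_i^R .
\end{equation}
A superscript $R$ denotes right multiplication. Matrices without it, or with a superscript $L$, act from the left. We have added a real mass $m$, which may be zero when $D$ is invertible.

The fermion belongs to $\mathbb C^2\otimes\mathbb C^M\otimes\mathbb C^N$. We write $\TT$ for the trace over this space, $\Tr_R$ for the partial trace over the last factor, and $\Tr_L$ for the trace over the first two. The matrix trace is $\Tr$ and the spinor trace is $\tr$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Expectation values of bilinears are
\begin{equation}
\langle\Tr\,\bar\psi O\psi\rangle=-\frac{2g^2}{\alpha}\TT(OR),\qquad R=(D+im)^{-1}.
\label{wick}
\end{equation}

The scalar field and the magnetic field are the hermitian matrices
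\begin{equation}
\phi=\frac{X_iX_i-c_L}{2\kappa},\qquad
B_k=i\epsilon_{ijk}X_iX_j+X_k,\qquad B=\sigma_kB_k .
\end{equation}
We also introduce
\begin{equation}
H=\sigma_iX_i+\tfrac12,\qquad \Gamma=\frac1\kappa\left(\sigma_iL_i^R-\tfrac12\right).
\end{equation}
Using $\sigma_i\sigma_j=\delta_{ij}+i\epsilon_{ijk}\sigma_k$ and $[L^R_i,L^R_j]=-i\epsilon_{ijk}L^R_k$, we find
\begin{align}
&D=H-\kappa\Gamma,\qquad \Gamma^2=1, \label{DH}\\
&W\equiv H^2-\kappa^2=2\kappa\phi+B, \label{W}\\
&\kappa\{\Gamma,D\}=W-D^2, \label{anti}\\
&D^2=\nabla^2+D+B,\qquad \nabla^2\equiv\nabla_i\nabla_i . \label{lich}
\end{align}
A subscript 0 will refer to the free background $X_i=L_i$. The eigenvalues of $D_0$ are $\pm k$, each with multiplicity $2k$, for $k=1,\dots,N-1$, together with $N$ with multiplicity $2N$ \cite{GKP,AIN}.

\subsection{Admissible Backgrounds and Topological Charge}

We measure a background by the gauge-invariant numbers
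\begin{equation}
b=\|B\|,\qquad u=2\|\phi\|+\frac b\kappa+|m|,\qquad \mu=\|R\|^{-1}\ge|m| .
\end{equation}
We call it admissible if
\begin{equation}
u\le\kappa/2,\qquad \mu>0,
\label{adm}
\end{equation}
and we assume this from now on. Our errors will be expressed through
\begin{equation}
\varepsilon=\left(1+\frac{1+b}{\mu^2}\right)\left(u+\frac b\mu\right)\frac{\log N}{N},
\qquad \eta=\frac{\|B\|_1}{\kappa}\,\varepsilon .
\label{eps}
\end{equation}
Here $\|B\|_1=\Tr_L|B|\le2Mb$. The letter $C$ denotes numerical constants, independent of $N$, $M$, $m$ and $X_i$.

By (\ref{W}) and (\ref{adm}) we have $\|W\|\le\kappa^2/2$, so $|H|\ge\kappa/\sqrt2$. Hence the chirality operator $\hG=H/|H|$ of refs.~\cite{AIN2,BI} is defined. Since $|H|-\kappa=W/(|H|+\kappa)$,
\begin{equation}
\|H-\kappa\hG\|+|m|\le u .
\label{Hclose}
\end{equation}
The even and odd parts of an operator are $O_e=\frac12(O+\hG O\hG)$ and $O_o=O-O_e$.

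We define the topological charge density as the hermitian matrix
\begin{equation}
q=-\frac{1}{2\kappa^2}\tr(WH)=-\frac{1}{\kappa^2}\left(B_iX_i+\kappa\phi\right).
\label{q}
\end{equation}
It approximates the GW density $q_{GW}=\kappa\,\tr\,\hG-1$ of ref.~\cite{AIN2}, whose trace is the integer index $\nu=\frac12\TT(\Gamma+\hG)$. In appendix \ref{app:q} we show that
\begin{equation}
|\Tr\,q-\nu|\le\|q-q_{GW}\|_1\le\frac{3u}{\kappa^2}\left(\|\phi\|_1+\|B\|_1\right).
\label{qq}
\end{equation}

\section{Commutative Limit and Flat Limit}

In this section we find the behavior of $q$ and of the error parameter $\eta$ in the two limits considered in ref.~\cite{AIN}. Order symbols for matrices refer to the operator norm, and their constants may depend on the fields that are held fixed.

\subsection{Commutative 2-Sphere}
\label{sec:com}

We call a sequence of backgrounds with $N\to\infty$ bounded if $M/N$, $b$, $\|\phi\|$, $m$ and $1/\mu$ stay bounded. The last condition is automatic for a fixed $m\ne0$. Such a sequence is admissible for large $N$, and
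\begin{equation}
\varepsilon,\ \eta=O(\log N/N),\qquad \|q-q_{GW}\|_1=O(1/N).
\label{comscale}
\end{equation}
For example, let $L_i'$ be a direct sum of irreducible representations of dimensions $N+k_1,\dots,N+k_n$, with $k_r$ fixed. For fixed $m\neq0$, the background $X_i=L_i'+a_i$ is bounded whenever $a_i$ and $[L_i',a_j]$ are bounded. Scaling $a_i$ to zero shows that $\nu=-\sum_rk_r$ for large $N$.

Smooth fields are mapped to matrices by $Q(f)=N\int_\Omega f(x)|x\rangle\langle x|$. Here $|x\rangle$ is the spin coherent state at the unit vector $x$, and $\int_\Omega=\int d\Omega/4\pi$. With $\cL_i=-i\epsilon_{ijk}x_j\partial_k$, this map has the standard properties \cite{BMS,CP}
\begin{equation}
\begin{gathered}
Q(x_i)=\frac{L_i}{L+1},\qquad [L_i,Q(f)]=Q(\cL_if),\qquad \Tr\,Q(f)=N\int_\Omega f,\\
\|Q(f)\|\le\sup|f|,\qquad \|Q(f)Q(h)-Q(fh)\|\le \frac CN\|f\|_{C^2}\|h\|_{C^2}.
\end{gathered}
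\label{BT}
\end{equation}
It is applied entrywise to matrix-valued functions. For a smooth hermitian $n\times n$ field $a_i(x)$ we take
\begin{equation}
X_i=L_i+Q(a_i).
\label{smooth}
\end{equation}
Up to $O(1/N)$, eq.~(\ref{BT}) gives $\phi=Q(x_ia_i)$ and $B_k=Q\big(i\epsilon_{ijk}(\cL_ia_j+a_ia_j)+a_k\big)$. Therefore
\begin{equation}
\begin{gathered}
\kappa q=Q(F)+O(1/N),\\
F=-i\epsilon_{ijk}x_k(\cL_ia_j+a_ia_j)-2x_ia_i=\epsilon_{ijk}x_i(\partial_ja'_k-ia'_ja'_k).
\end{gathered}
\label{qcom}
\end{equation}
This is the nonabelian field strength of the tangential field $a'_i=\epsilon_{ijk}x_ja_k$.

The sequence (\ref{smooth}) is bounded for $m\neq0$. It is also bounded for $m=0$ if the continuum operator $D^c=\sigma_i(\cL_i+a_i)+1$ has no zero mode. This is proved in appendix \ref{app:gap}.

\subsection{Noncommutative Flat Space}
\label{sec:flat}

Let $|k\rangle$ be the eigenvector of $L_3$ with eigenvalue $L-k$. We fix $\theta>0$, $m_0\ne0$, and hermitian matrices $a_i$ of arbitrary strength with finitely many nonzero entries in this basis. We set
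\begin{equation}
X_i=L_i+\sqrt{\kappa\theta}\,a_i,\qquad m=\sqrt{\kappa\theta}\,m_0 .
\end{equation}
Recall that $L_+|k\rangle=\sqrt{k(N-k)}\,|k-1\rangle$. For $i=1,2$, each matrix element of $\sqrt{\theta/\kappa}\,L_i$ therefore tends to that of a coordinate of the Moyal plane $[x_1,x_2]=i\theta$, with error $O(1/N)$. On this plane $[x_i,\cdot\,]=i\theta\epsilon_{ij}\partial_j$ and $\Tr=\int d^2x/2\pi\theta$.

The matrices $\phi$ and $B_i$ are supported on a fixed finite set of states, with $\phi=O(\sqrt N)$ and $B_i=O(N)$. In terms of $a_i''=-\epsilon_{ij}a_j$,
\begin{equation}
B_3=-\kappa\theta F_{12}+O(\sqrt N),\qquad
F_{12}=\partial_1a_2''-\partial_2a_1''-i[a_1'',a_2'']_\star .
\end{equation}
On these states $X_{1,2}=O(\sqrt N)$ and $X_3=\kappa+O(\sqrt N)$. Moreover $u$ and $b/\mu$ are $O(\sqrt N)$, while $b/\mu^2$ and $\|B\|_1/\kappa$ are $O(1)$. The background is thus admissible for large $N$, and
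\begin{equation}
q=\theta F_{12}+O(1/\sqrt N),\qquad \eta=O(\log N/\sqrt N).
\label{qflat}
\end{equation}

\section{Propagator at Coincident Points}

The analog of the propagator at coincident points is $G=\Tr_RR$, an operator on $\mathbb C^2\otimes\mathbb C^M$. We show that it is close to $\hG$. The method is to write every correction with a factor $R$ on each side, so that it is only logarithmically sensitive to the cutoff.

\subsection{Diamagnetic Bound}

In appendix \ref{app:dia} we prove that, for all $M$ and all hermitian $X_i$,
\begin{equation}
\Tr_R\,(\nabla^2+1)^{-1}\le 540\,\frac{\log N}{N}
\label{dia}
\end{equation}
as an inequality between $M\times M$ matrices. From (\ref{lich}), $-D\le\frac12(D^2+1)$ and $D^2+m^2\ge\mu^2$, we have
\begin{equation}
\nabla^2+1\le\frac32\left(1+\frac{1+b}{\mu^2}\right)(D^2+m^2).
\end{equation}
Inversion reverses inequalities between positive operators, and partial traces preserve them. Hence
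\begin{equation}
s\equiv\left\|\Tr_R\,(D^2+m^2)^{-1}\right\|\le 810\left(1+\frac{1+b}{\mu^2}\right)\frac{\log N}{N}.
\label{s}
\end{equation}

Let $Y$ act on $\mathbb C^2\otimes\mathbb C^M$, and let $V$ be any operator. Then
\begin{equation}
|\TT(\lambda^RY\,RVR)|\le s\,\|\lambda\|\,\|Y\|_1\|V\|,\qquad \|\Tr_R(RVR)\|\le s\|V\| .
\label{CS}
\end{equation}
By the singular value decomposition it suffices to prove the first inequality for $Y=|v\rangle\langle v'|$ with unit vectors. The Schwarz inequality bounds the trace by
\[
\|\lambda\|\,\|V\|\,\langle v|\Tr_R(R^\dagger R)|v\rangle^{1/2}\langle v'|\Tr_R(RR^\dagger)|v'\rangle^{1/2},
\]
and $R^\dagger R=RR^\dagger=(D^2+m^2)^{-1}$. The second inequality is the case $\lambda=1$.

\subsection{Even Part}

Put $U=H+im-\kappa\hG$, so that $\|U\|\le u$ by (\ref{Hclose}). Eq.~(\ref{DH}) reads $D+im-\kappa\hG=U-\kappa\Gamma$. We square both sides and multiply by $R$ from the left and from the right. This gives
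\begin{equation}
\{\hG,R\}=\frac1\kappa+RVR,\qquad V=\{U,\Gamma\}-\frac{U^2}{\kappa},\qquad \|V\|\le\frac52u .
\label{even1}
\end{equation}
Equivalently,
\begin{equation}
R_e=\frac{\hG}{N}+\frac12\hG RVR .
\label{even}
\end{equation}
Taking $\Tr_R$ and using (\ref{CS}), we obtain $\|G_e-\hG\|\le\frac54us$.

\subsection{Odd Part}

The odd part is controlled by rotational symmetry, which is broken only by $B$. With $J_i=\nabla_i+\sigma_i/2$ we have
\begin{align}
P_i&\equiv[J_i,D]=-i\epsilon_{ijk}\sigma_jB_k=\tfrac12[\sigma_i,B], & \|P_i\|&\le b,\\
Z_i&\equiv[L_i^R,D]=i\epsilon_{ijk}\sigma_jL^R_k=-\tfrac\kappa2[\sigma_i,\Gamma], & \|Z_i\|&\le\kappa .
\end{align}
The sums $\{\sigma_i,Z_i\}$ and $\{L_i^R,Z_i\}$ vanish by antisymmetry. Thus
\begin{equation}
[H,D]=2X_iZ_i=\{J_i,Z_i\}.
\end{equation}
We insert this into $[H,R]=-R[H,D]R$ and move $J_i$ to the outside. Since $[J_i,R]=-RP_iR$ and $[L_i^R,R]=-RZ_iR$, we get
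\begin{equation}
[H,R]=\{J_i,[L_i^R,R]\}+R\,(Z_iRP_i-P_iRZ_i)\,R .
\end{equation}
The first term has vanishing partial trace. Indeed, $X_i+\sigma_i/2$ can be taken out of $\Tr_R$, where it multiplies $\Tr_R[L_i^R,R]=0$, and the remaining piece is $-\{L_i^R,[L_i^R,R]\}=-[c_L,R]=0$. Therefore
\begin{equation}
[H,G]=\Tr_R\big[R\,(Z_iRP_i-P_iRZ_i)\,R\big],\qquad \|[H,G]\|\le\frac{6\kappa b}{\mu}\,s .
\label{odd}
\end{equation}
The off-diagonal blocks of $G$ with respect to $\hG=\pm1$ are
\begin{equation}
G_{\pm\mp}=\pm\int_0^\infty dt\;e^{-t|H|}\,[H,G]_{\pm\mp}\,e^{-t|H|}.
\end{equation}
As $|H|\ge\kappa/\sqrt2$, it follows that $\|G_o\|\le\|[H,G]\|/(\sqrt2\kappa)\le5bs/\mu$.

Adding the two parts and using (\ref{s}) and (\ref{Hclose}), we arrive at
\begin{equation}
\|G-\hG\|\le\left(\frac54u+\frac{5b}{\mu}\right)s,\qquad \|G-H/\kappa\|\le C\varepsilon .
\label{G}
\end{equation}

For the free massless fermion $u=b=0$, and we have the exact formulae
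\begin{equation}
\Tr_RD_0^{-1}=\frac{H_0}{\kappa},\qquad \{H_0,D_0^{-1}\}=1,\qquad
\TT(\lambda^Rf^LD_0^{-1})=\frac1\kappa\Tr(\lambda f).
\label{free}
\end{equation}
The last one follows from (\ref{lich}). The operator $D_0^{-1}$ equals 1 on the constant mode, and on all other modes it equals $\sigma_i\nabla_i/\nabla^2$, whose spinor trace vanishes.

\section{Chiral Anomaly to All Orders}

We treat the two currents together by letting $\lambda$ stand either for left multiplication $\lambda^L$ by an $M\times M$ matrix or for right multiplication $\lambda^R$ by an $N\times N$ matrix. These give the covariant and the invariant current, respectively. The chiral transformation is
\begin{equation}
\delta\psi=\lambda\gamma\psi,\qquad \delta\bar\psi=\bar\psi\lambda\gamma,\qquad
\gamma=\frac{\sigma_iL_i^R}{\kappa}=\Gamma+\frac1N .
\end{equation}
Since $\TT(\lambda\gamma)=0$, the measure is invariant, and the WT identity is
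\begin{equation}
0=\TT\big(\{\lambda\gamma,D+im\}R\big)=\TT\big([D,\lambda]\gamma R\big)+\TT\big(\lambda\{\gamma,D+im\}R\big).
\end{equation}
By (\ref{anti}),
\begin{equation}
\{\gamma,D+im\}=\frac W\kappa+2im\Gamma_5+\frac1\kappa(1-D)(D+im),\qquad \Gamma_5\equiv\Gamma+\frac DN .
\end{equation}
The last term does not contribute, because $\tr(1-D)=0$. We collect the divergence of the current and the mass term in
\begin{equation}
\cJ(\lambda)=\TT\big([D,\lambda]\gamma R\big)+2im\,\TT(\lambda\Gamma_5R).
\end{equation}
The WT identity then takes the exact form
\begin{equation}
\cJ(\lambda)+2\,\TT(\lambda\phi R)=\cA(\lambda),\qquad \cA(\lambda)\equiv-\frac1\kappa\TT(\lambda BR).
\label{WT}
\end{equation}
For $\lambda=\lambda^L$ and $\phi=m=0$, an identity of this form was found in ref.~\cite{Ydri}.

Appendix \ref{app:AIN} shows that at $m=0$ the left-hand side, multiplied by $2g^2\kappa/\alpha$, is exactly that of ref.~\cite{AIN} for each current. The two series of that paper are thus the first-order terms of $(2g^2\kappa/\alpha)\cA$.

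\subsection{Gauge-Invariant Current}

\subsubsection{Evaluation of the WT Identity}

Because $W$ commutes with $\hG$, we have $W=2\kappa\phi_e+B_e$. We may therefore replace $\phi$ and $B$ in (\ref{WT}) by their even parts. This changes the Yukawa vertex by $\phi_o=-B_o/N$, which has norm at most $b/N$. It changes nothing when $\phi$ commutes with the $X_i$, and in particular when $\phi=0$.

As in ref.~\cite{AIN}, the Yukawa term is normal ordered by subtracting its value for the free fermion. The even part of the free propagator is $H_0/(\kappa N)$, whose spinor trace is $1/(\kappa N)$, so we define
\begin{equation}
\cY(\lambda^R)=2\,\TT(\lambda^R\phi_eR)-\frac2\kappa\,\frac{\Tr\lambda}{N}\,\Tr\,\phi .
\end{equation}
Since $\lambda^R$ commutes with $\hG$, eq.~(\ref{even}) gives
\begin{equation}
\TT(\lambda^RB_eR)=\TT(\lambda^RBR_e)
=\frac{\Tr\lambda}{N}\,\Tr_L(B\hG)+\frac12\TT(\lambda^RB\hG RVR).
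\end{equation}
By (\ref{Hclose}), $\Tr_L(B\hG)$ differs from $\Tr_L(BH)/\kappa=2\Tr(B_iX_i)/\kappa$ by at most $u\|B\|_1/\kappa$. The last term is bounded by (\ref{CS}). We conclude that, for every admissible background and every $\lambda$,
\begin{equation}
\left|\cJ(\lambda^R)+\cY(\lambda^R)-2\,\frac{\Tr\lambda}{N}\,\Tr\,q\right|
\le\|\lambda\|\frac{\|B\|_1}{\kappa}\,u\left(\frac54s+\frac1\kappa\right)\le C\|\lambda\|\,\eta .
\label{invfinal}
\end{equation}

\subsubsection{First Order}

For $X_i=L_i+a_i$ and $m=0$, the linear part of (\ref{W}) is
\begin{equation}
B^{(1)}=\{H_0,\sigma_ia_i\}-\{L_i,a_i\}.
\end{equation}
The operators $H_0$ and $\lambda^R$ commute. By (\ref{free}), the first term therefore contributes $\TT(\lambda^R\sigma_ia_i)=0$ to $\TT(\lambda^RB^{(1)}D_0^{-1})$. The second term gives, for every $N$,
\begin{equation}
\cA^{(1)}(\lambda^R)=\frac1{\kappa^2}\Tr\big(\lambda\{L_i,a_i\}\big).
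\label{inv1}
\end{equation}
This sums the double-trace series of ref.~\cite{AIN}, which was evaluated there for $\lambda=1$. Although its individual terms are nonlocal, the sum is local. It is the linear part of $(2/\kappa)\Tr(\lambda\phi)$, the normal-ordering constant for the original vertex $\phi$. At first order the invariant current thus has no anomaly, for any $N$ and any $\lambda$.

\subsubsection{Commutative and Flat Limits}

For bounded backgrounds and bounded $\|\lambda\|$, eqs.~(\ref{invfinal}) and (\ref{comscale}) give
\begin{equation}
\cJ(\lambda^R)+\cY(\lambda^R)=2\nu\,\frac{\Tr\lambda}{N}+O\!\left(\frac{\log N}{N}\right).
\label{invcom}
\end{equation}
The anomaly sees only the index and the constant mode of $\lambda$. This proves, on the fuzzy sphere, the behavior found perturbatively in flat space in refs.~\cite{ALT,AAS}. In the flat limit, with $\lambda$ a fixed finite matrix, $\Tr\,q$ is bounded and $\Tr\lambda/N=O(1/N)$. The anomaly is then $O(\log N/\sqrt N)$.

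For bounded sequences of the form (\ref{smooth}), where $\nu=0$, the conclusion also holds with the original vertex $\phi$. We write
\[
R-D_0^{-1}=-R\,(\sigma_iQ(a_i)+im)\,D_0^{-1}.
\]
Both $\|R\|_2^2$ and $\|D_0^{-1}\|_2^2$ are $O(\log N)$ by (\ref{s}). Replacing $R$ by $D_0^{-1}$ therefore changes $\cA$ by $O(\log N/N)$. The quadratic part $i\epsilon_{ijk}\sigma_kQ(a_i)Q(a_j)$ of $B$ has a color trace of norm $O(1/N)$ by (\ref{BT}). Since $\|D_0^{-1}\|_1=O(N)$, it contributes $O(1/N)$ to $\cA$. What remains is (\ref{inv1}), and so
\begin{equation}
\cA(\lambda^R)=\frac2\kappa\Tr\big((\lambda\otimes1_n)\phi\big)+O\!\left(\frac{\log N}{N}\right).
\end{equation}
The leading term is again the normal-ordering constant.

\subsection{Gauge-Covariant Current}

\subsubsection{Evaluation of the WT Identity}

Here we keep the original vertex and the subtraction of ref.~\cite{AIN},
\begin{equation}
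\cY(\lambda^L)=2\,\TT(\lambda^L\phi R)-\frac2\kappa\Tr(\lambda\phi).
\end{equation}
Since $\cA(\lambda^L)=-\kappa^{-1}\Tr_L(\lambda BG)$ and $\tr(BH)=2B_iX_i$, eq.~(\ref{WT}) is equivalent to
\begin{equation}
\cJ(\lambda^L)+\cY(\lambda^L)-2\,\Tr(\lambda q)=-\frac1\kappa\Tr_L\big[\lambda B\,(G-H/\kappa)\big].
\label{covexact}
\end{equation}
From (\ref{G}) we conclude that, for every admissible background and every $\lambda$,
\begin{equation}
\left|\cJ(\lambda^L)+\cY(\lambda^L)-2\,\Tr(\lambda q)\right|\le C\|\lambda\|\,\eta .
\label{covfinal}
\end{equation}

For $X_i=L_i+a_i$ and $m=0$, both $B$ and $G-H/\kappa$ vanish at $a_i=0$. The right-hand side of (\ref{covexact}) is then of second order. The covariant series of ref.~\cite{AIN} therefore sums to
\begin{equation}
\cA^{(1)}(\lambda^L)=-\frac{2}{\kappa^2}\Tr\Big[\lambda\big(i\epsilon_{ijk}[L_i,a_j]+a_k\big)L_k\Big].
\end{equation}

\subsubsection{Commutative and Flat Limits}

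For bounded backgrounds in any topological sector and bounded $\|\lambda\|$, the anomaly equals the GW anomaly $2\Tr(\lambda q_{GW})$ up to $O(\log N/N)$. For those of the form (\ref{smooth}) we take $\lambda=Q(f)$ with $f$ smooth. Writing $\tr_n$ for the color trace, we obtain from (\ref{qcom})
\begin{equation}
\cJ(\lambda^L)+\cY(\lambda^L)=\frac1\pi\int d\Omega\;\tr_n(fF)+O\!\left(\frac{\log N}{N}\right).
\label{covcom}
\end{equation}
In the flat limit, with $\lambda$ a fixed finite matrix, eq.~(\ref{qflat}) gives
\begin{equation}
\cJ(\lambda^L)+\cY(\lambda^L)=\frac1\pi\int d^2x\;\lambda\star F_{12}+O\!\left(\frac{\log N}{\sqrt N}\right).
\end{equation}
Both limits contain the commutator term of the field strength, as anticipated in ref.~\cite{AIN}, and no other nonlinear term survives.

\subsubsection{Fermion Determinant}

The bound (\ref{G}) is strong enough to integrate the anomaly. Let $m=0$, and let $\chi$ and $\omega$ be hermitian $n\times n$ matrices depending smoothly on $x$ and on $t\in[0,1]$. Consider the family of fields
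\begin{equation}
\dot a_k=i\epsilon_{ijk}(\cD_i\chi)x_j+i\cD_k\omega,\qquad a_k|_{t=0}=0,\qquad \cD_i=\cL_i+[a_i,\cdot\,].
\label{path}
\end{equation}
They satisfy $x_ia_i=0$, so $D^c$ anticommutes with $\gamma_3=\sigma_ix_i$. Eq.~(\ref{path}) says that $\dot D^c=D^c\xi+\xi^\dagger D^c$, where $\xi=\chi\gamma_3+i\omega$. Hence $D^c=h^\dagger D_0^ch$, with $\dot h=h\xi$ and $h|_{t=0}=1$. These are the fields reached from zero by complexified gauge transformations. They have no zero modes, so by appendix \ref{app:gap} the backgrounds (\ref{smooth}) are bounded uniformly in $t$.

We subtract a local gauge-invariant counterterm from the logarithm of the determinant,
\begin{equation}
\cW=\log\left|\frac{\det D}{\det D|_{a=0}}\right|-2\,\Tr\,\phi .
\end{equation}
By (\ref{W}) we have $\Tr_L(\dot HH)=2\kappa\Tr\,\dot\phi$. Thus
\begin{equation}
\dot\cW=\Tr_L(\dot H\Delta),\qquad \Delta\equiv G-H/\kappa=O(\log N/N).
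\end{equation}
For any $\lambda$ acting from the left there are two exact identities,
\begin{equation}
\Tr_L\big([H,\lambda]\Delta\big)=0,\qquad
\frac1\kappa\Tr_L\big[(H\lambda H-\kappa^2\lambda)\Delta\big]=2\,\Tr(\lambda q).
\label{two}
\end{equation}
The first follows from $[H,\lambda]=[D,\lambda]$ and cyclicity. For the second we use $H\lambda H-\kappa^2\lambda=D\lambda H+\kappa\Gamma\lambda D$. The term containing $G$ is then $\kappa^{-1}\TT[\lambda(H+\kappa\Gamma)]$, which vanishes by the spinor trace. The other term is $-\kappa^{-2}\Tr_L(\lambda WH)=2\Tr(\lambda q)$.

Since $x_ia_i=0$, we have $\phi=O(1/N)$ and $W=O(1)$. Now $H\lambda H-\kappa^2\lambda=[H,\lambda]H+\lambda W$ and $x_i\cD_i\chi=0$. Eqs.~(\ref{BT}) and (\ref{path}) therefore give
\begin{equation}
\dot H=\frac1\kappa\big(HQ(\chi)H-\kappa^2Q(\chi)\big)+i[H,Q(\omega)]+O(1/N).
\end{equation}
The remainder has trace norm $O(1)$, so it contributes $O(\log N/N)$ to $\dot\cW$. Using (\ref{two}) and (\ref{qcom}) and integrating over $t$, we obtain at $t=1$
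\begin{equation}
\cW=\frac1\pi\int_0^1dt\int d\Omega\;\tr_n(\chi F)+O\!\left(\frac{\log N}{N}\right).
\label{PW}
\end{equation}
The leading term is the Polyakov--Wiegmann functional \cite{PW}, written as the integral of the anomaly.

For $U(1)$, the Hodge decomposition shows that every smooth tangential field is reached with $t$-independent $\chi$ and $\omega$. Then $F=t\,\partial^2\chi$, where $\partial^2$ is the Laplacian on the sphere, and we recover Schwinger's result \cite{Sch},
\begin{equation}
\cW=-\frac1{2\pi}\int d\Omega\,(\partial\chi)^2+O\!\left(\frac{\log N}{N}\right).
\end{equation}

\subsection{$\lambda=1$ Case}

\subsubsection{Index}

Let $\phi=0$, and let $M/N$ and $b$ be bounded. For fixed $m\ne0$, the real part of (\ref{invcom}) at $\lambda=1$ is
\begin{equation}
\TT\left(\Gamma_5\frac{m^2}{D^2+m^2}\right)=\nu+O\!\left(\frac{\log N}{N}\right).
\end{equation}
Thus $D$ detects the GW index, although it has no exact chiral symmetry.

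For $m=0$, both $\cJ(1)$ and $\cY(1)$ vanish. If $\nu\neq0$, the first inequality in (\ref{invfinal}), with $u=b/\kappa$, forces $s$ to be at least of order $N$. By (\ref{s}), $D$ then has an eigenvalue of size $O(\sqrt{\log N}/N)$. In particular, the dependence of our bounds on the gap $\mu$ cannot be removed.

\subsubsection{A Solvable Background}

For $X_i=(1+t)L_i$ and $m=0$, appendix \ref{app:ex} gives the exact result
\begin{equation}
\cA(1)=\frac t\kappa\left[N(N-1)+\frac{2NL(1+t)}{N+tL}
+\sum_{k=1}^{N-1}\frac{2k\,t(2+t)\,c_L}{t^2c_L+(1+t)k^2}\right].
\label{exact}
\end{equation}
The right-hand side of (\ref{covexact}) equals $\cA(1)-t(1+t)^2(N^2-1)/\kappa$. If $t=\tau/\kappa$ with $\tau$ fixed, the background is bounded, and this difference is
\begin{equation}
8\tau^2\,\frac{\log N}{N}+O\!\left(\frac1N\right).
\end{equation}
The left-hand sides of (\ref{invfinal}) and (\ref{covfinal}) coincide here. Hence the rate $\log N/N$ for bounded backgrounds is optimal for both currents.

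The same background tests the completions $H_G$ and $I_G$ proposed in section 5 of ref.~\cite{AIN}. At $\lambda=1$ they are equal, and in our normalization they become (see appendix \ref{app:ex})
\begin{equation}
\cA_G=\frac{t(1+t)}{\kappa}\sum_{p=0}^\infty(1+t)^p\sum_{l=0}^{2L}(2l+1)\,r_l^p\,(1+t-r_l),
\qquad r_l=1-\frac{l(l+1)}{2c_L}.
\label{AG}
\end{equation}
Here $r_0=1$, and $|r_l|<1$ for $l\ge1$. For small $t>0$ the $l=0$ term makes the series diverge. For small $t<0$ it converges to $(N^2-2)t/\kappa+O(t^2)$, whereas (\ref{exact}) is $(N^2-1)t/\kappa+O(t^2)$.

Discarding the $l=0$ term restores the first order but not the second. The coefficients of $t^2/\kappa$ in (\ref{AG}) and (\ref{exact}) are then
\begin{equation}
4c_L\sum_{l=1}^{N-1}\left(\frac1l+\frac1{l+1}\right)
\qquad\text{and}\qquad
4c_L\left(\sum_{l=1}^{N-1}\frac1l+\frac1{2N}\right),
\end{equation}
which differ for every $N\ge2$. The proposed completions are therefore not the anomaly at finite $N$.

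\section{Conclusions and Discussions}

We have evaluated the two chiral WT identities on the fuzzy 2-sphere for arbitrary admissible backgrounds. The results are the finite-$N$ inequalities (\ref{invfinal}) and (\ref{covfinal}). They establish the nonlinear anomaly in the commutative and flat limits, show that it agrees with the GW anomaly in the monopole sectors, and lead to the continuum fermion determinant (\ref{PW}).

Both anomalies come from the term $\hG/N$ in the propagator (\ref{even}). This term acts only on the left index of the fermion. A parameter on the left probes it locally, while a parameter on the right enters only through its trace. For this reason (\ref{invcom}) and (\ref{covcom}) remain different as $N\to\infty$, although the two currents have the same classical limit. A finite nonplanar remainder of this kind is known in scalar theory on the fuzzy sphere \cite{CMS}.

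We have treated the gauge field as a fixed background. Integrating over it would require control of the fluctuations of $B$ and of the low eigenvalues of $D$, which our bounds do not supply. We have not tried to optimize the numerical constants, and we do not know whether the rate in the flat limit is optimal. It would also be interesting to extend the method to four-dimensional fuzzy spaces, where the next term in the expansion of the propagator is needed.

\section{Appendix}

\subsection{Proof of the Diamagnetic Bound}
\label{app:dia}

For each spin $j$ let $K_j=\sum_i(X_i\otimes1+1\otimes L_i^{(j)})^2$, and let $\Tr_j$ be the partial trace over the spin $j$ space. The operators $-L_i^R$ form a spin $L$ representation, so $\nabla^2$ can be identified with $K_L$. We first bound a sum over all $j$, and then extract the single term $j=L$.

Let $\ell_i$ generate right translations on $SU(2)$, with Haar measure of total mass one. The operator $K=\sum_i(\ell_i+X_i)^2$ on $\mathbb C^M$-valued functions is the Laplacian of a unitary connection. On a compact Riemannian manifold, the heat kernel of such a Laplacian is bounded pointwise in norm by the scalar heat kernel \cite{HSU}.

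Since $K$ commutes with left translations, the diagonal of its heat kernel is a constant matrix. It equals the partial trace of $e^{-tK}$ over $L^2(SU(2))$. The Peter--Weyl decomposition thus gives
\begin{equation}
\sum_j(2j+1)\,\Tr_j\,e^{-tK_j}\le\sum_j(2j+1)^2e^{-tj(j+1)} .
\end{equation}
We multiply by $te^{-tE}$ with $E\ge1$ and integrate over $t>0$. With $k=2j+1$,
\begin{equation}
\sum_j(2j+1)\,\Tr_j(K_j+E)^{-2}\le\sum_{k\ge1}\frac{16k^2}{(k^2+4E-1)^2}
\le\int_0^\infty\frac{16\,dk}{k^2+3E}\le\frac{15}{\sqrt E}.
\label{sumj}
\end{equation}
Every term on the left is a positive matrix.

Next we compare $K_L$ with about $\sqrt E$ neighboring spins. Let $1\le E\le\kappa^2$, and let $S_i$ be an auxiliary spin of dimension $d=\lceil\sqrt E\,\rceil$. Then $S_iS_i=(d^2-1)/4\le E$. Put
\begin{equation}
K'=(\nabla_i+S_i)^2=K_L+2S_i\nabla_i+S_iS_i .
\end{equation}
For every vector $v$, the Schwarz inequality gives
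\begin{equation}
\|S_i\nabla_iv\|^2\le E\,\langle v,K_Lv\rangle\le\tfrac14\|(K_L+E)v\|^2 .
\end{equation}
Hence $\|(K'+E)v\|\le3\|(K_L+E)v\|$, which implies $(K_L+E)^{-2}\le9(K'+E)^{-2}$.

We take the partial trace of this inequality over $\mathbb C^N\otimes\mathbb C^d$. By addition of angular momenta, $K'$ is a direct sum of operators $K_j$ with distinct $j$, each satisfying $2j+1\ge N-d+1\ge N/2$. Eq.~(\ref{sumj}) then gives
\begin{equation}
\Tr_R(K_L+E)^{-2}\le\frac9d\cdot\frac2N\cdot\frac{15}{\sqrt E}\le\frac{270}{NE}.
\end{equation}
Finally,
\begin{equation}
\Tr_R\frac1{K_L+1}=\int_1^{\kappa^2}dE\;\Tr_R\frac1{(K_L+E)^2}+\Tr_R\frac1{K_L+\kappa^2}
\le\frac{540}{N}\log\frac N2+\frac4N ,
\end{equation}
which implies (\ref{dia}).

\subsection{Comparison with the GW Density}
\label{app:q}

Let $w=W/\kappa^2$ and $w'=2\phi/\kappa$. Both have norm at most $r=u/\kappa\le1/2$, and $w-w'=B/\kappa^2$. We expand
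\begin{equation}
\kappa\hG=(1+w)^{-1/2}H=\big(1-\tfrac12w+f(w)\big)H,\qquad
f(w)=\sum_{p\ge2}f_pw^p,\quad |f_p|\le\tfrac38 .
\end{equation}
Since $\tr H=1$ and $w'$ contains no Pauli matrix,
\begin{equation}
q_{GW}-q=f(w')+\tr\big[(f(w)-f(w'))H\big].
\end{equation}
The first term has trace norm at most $\frac34r\|w'\|_1$. For the second we use
\[
\|w^p-w'^p\|_1\le pr^{p-1}\frac{\|B\|_1}{\kappa^2},\qquad
\sum_{p\ge2}pr^{p-1}\le6r,\qquad \|H\|\le\sqrt{3/2}\,\kappa .
\]
Adding the two bounds gives (\ref{qq}).

\subsection{Infrared Gap for Smooth Fields}
\label{app:gap}

Let $a_i(t)$, $t\in[0,1]$, be a smooth family for which $D^c$ never has a zero mode. We show that at $m=0$ the gap $\mu$ is bounded below for large $N$, uniformly in $t$. We use the inner product $N^{-1}\Tr\,\psi^\dagger\psi'$ on matrices.

If the claim fails, there are unit vectors $\psi_N$ and points $t_N\to t$, along a subsequence $N\to\infty$, with $D\psi_N\to0$. Then $D_0\psi_N$ is bounded. The weight of $\psi_N$ in angular momenta above $l$ is therefore $O(l^{-2})$, uniformly in $N$.

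The map $Q$ is a contraction from $L^2$ to matrices and commutes with rotations. By (\ref{BT}) it becomes isometric on each fixed angular momentum as $N\to\infty$. Hence the functions $f_N=Q^\dagger\psi_N$ are bounded in the Sobolev space $H^1$, and $\|f_N\|_{L^2}\to1$. A subsequence converges in $L^2$ to a unit vector $f$. For every smooth spinor $h$, eq.~(\ref{BT}) gives
\begin{equation}
\langle D^ch,f_N\rangle=\langle Q(D^ch),\psi_N\rangle=\langle Q(h),D\psi_N\rangle+O(1/N)\to0 .
\end{equation}
Thus $f$ is a zero mode of $D^c$ at $t$, which is a contradiction.

\subsection{Relation to the Currents of Aoki, Iso and Nagao}
\label{app:AIN}

Let $m=0$. After summation by parts, the left-hand side of each WT identity of ref.~\cite{AIN} is $-\langle\Tr\,\bar\psi(O+2\kappa\lambda\phi)\psi\rangle$ for some operator $O$. By (\ref{wick}), we must check that $\TT(OD^{-1})=\kappa\cJ(\lambda)$. For the covariant current this is immediate, since
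\[
O=\sigma_i\sigma_j[X_i,\lambda]L_j^R=\kappa[D,\lambda^L]\gamma .
\]

The invariant current of ref.~\cite{AIN} is
\[
J_i^5=\{L_j,\bar\psi\sigma_i\sigma_j\psi\}-\bar\psi\sigma_i\psi-2\bar\psi\nabla_i\psi ,
\]
and it enters through $\frac12\Tr(\lambda[L_i,J_i^5])$. With $\lambda_i=[L_i,\lambda]$ this gives
\begin{equation}
O=\tfrac12\sigma_i\sigma_j\{\lambda_i,L_j\}^R-\tfrac12\sigma_i\lambda_i^R-\lambda_i^R\nabla_i .
\end{equation}
From $[\nabla_i,\lambda^R]=\lambda_i^R$, $\{L_i,\lambda_i\}=0$ and (\ref{lich}), we find
\begin{align}
\kappa\big[[D,\lambda^R],\gamma\big]&=\sigma_i\sigma_j\{\lambda_i,L_j\}^R+[L_i,\lambda_i]^R,\\
[D^2,\lambda^R]&=2\lambda_i^R\nabla_i+[L_i,\lambda_i]^R+\sigma_i\lambda_i^R .
\end{align}
Hence
\begin{equation}
O=\kappa[D,\lambda^R]\gamma-\tfrac\kappa2\big\{[D,\lambda^R],\gamma\big\}-\tfrac12[D^2,\lambda^R].
\label{O}
\end{equation}
By (\ref{anti}) and $[W,\lambda^R]=0$,
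\begin{equation}
\big\{[D,\lambda^R],\gamma\big\}=\kappa^{-1}[D-D^2,\lambda^R]-\big\{[\gamma,\lambda^R],D\big\}.
\end{equation}
The last two terms of (\ref{O}) therefore vanish by cyclicity when traced with $D^{-1}$, as required.

\subsection{Evaluation for $X_i=(1+t)L_i$}
\label{app:ex}

Here $D+t/2=(1+t)H_0-\kappa\Gamma$ and $H_0^2=\kappa^2$, so
\begin{equation}
(D+t/2)^2=t^2\kappa^2+(1+t)D_0^2 .
\end{equation}
Both $H_0$ and $\Gamma$ commute with $D_0^2$. On the subspace $D_0^2=k^2$ with $k<N$ they are traceless, because $\{H_0,D_0^{-1}\}=1$ and $D_0$ is traceless there. The eigenvalues of $D$ on this subspace are thus
\[
-\frac t2\pm\sqrt{t^2\kappa^2+(1+t)k^2},
\]
each with multiplicity $2k$. On the subspace $D_0=N$ we have $H_0=\kappa$, $\Gamma=-1$ and $D=N+tL$. Therefore
\begin{equation}
\det D=(N+tL)^{2N}\prod_{k=1}^{N-1}\big(t^2c_L+(1+t)k^2\big)^{2k}.
\end{equation}
Since $B=-t(1+t)\,\partial_tD$, we have $\cA(1)=\kappa^{-1}t(1+t)\,\partial_t\log\det D$. This gives (\ref{exact}).

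At $\lambda=1$, the completions of ref.~\cite{AIN}, divided by $2g^2\kappa/\alpha$, read
\begin{equation}
\begin{split}
\cA_G=-\frac1\kappa\sum_{p=0}^\infty\frac1{c_L^{p+1}}\Big[&\Tr(L_{i_p}\cdots L_{i_1})\,\Tr(X_iB_iX_{i_1}\cdots X_{i_p})\\
&-\Tr(L_{i_p}\cdots L_{i_1}L_i)\,\Tr(B_iX_{i_1}\cdots X_{i_p})\Big].
\end{split}
\end{equation}
The operator $L_i^LL_i^R$ has the eigenvalue $c_Lr_l$ on matrices of angular momentum $l$. The trace of its $p$-th power is
\begin{equation}
\Tr(L_{i_p}\cdots L_{i_1})\,\Tr(L_{i_1}\cdots L_{i_p})=c_L^p\sum_{l=0}^{2L}(2l+1)\,r_l^p .
\end{equation}
Inserting $X_i=(1+t)L_i$ and $B_i=-t(1+t)L_i$, we obtain (\ref{AG}).

\end{document}
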